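\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*,itemsep=2pt}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Scal}{\operatorname{Scalar}}
\newcommand{\Diam}{\operatorname{Diam}}
\newcommand{\MinA}{\operatorname{MinA}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\cur}[1]{[\![#1]\!]}

\begin{document}

\title[A short proof of scalar curvature compactness]{A Short Proof of Scalar Curvature Compactness for Warped Products on \texorpdfstring{$\Sph^2\times\Sph^1$}{S2 x S1} over Spheres of Revolution}
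\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~Wang and Z.~Wang established the Gromov--Sormani MinA compactness conjecture for metrics $\varphi^{-2}h+\varphi^2d\xi^2$ on $\Sph^2\times\Sph^1$ with $h$ rotationally symmetric. We give a short, self-contained proof. Their central estimate, a bound for the diameter of $h$, is obtained by integrating one pointwise inequality, and takes the explicit form $\Diam_h\le C(\Vol/\MinA)^2$. Gromov--Hausdorff and intrinsic flat convergence both follow from uniform convergence of the distance functions. Nonnegativity of the distributional scalar curvature follows from a three-term formula for the Lee--LeFloch integrand. We also correct an auxiliary assertion about defect measures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Three-manifolds of nonnegative scalar curvature can degenerate through thin tunnels, as in the sewing construction of Basilio, Dodziuk and Sormani \cite{BDS}. Such tunnels contain small minimal surfaces. The following conjecture, which originates with Gromov \cite{Gromov} and is recorded by Sormani in \cite[Section 4]{Sormani}, predicts what happens when these are excluded. Here $\MinA$ is the infimum of the areas of closed minimal surfaces.

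\begin{conjecture}[Gromov--Sormani]\label{conj}
Consider a sequence of closed oriented Riemannian three-manifolds with $\Scal\ge0$, with volumes and diameters bounded above, and with $\MinA$ bounded away from zero. Then some subsequence has a rectifiable three-dimensional limit in the volume-preserving intrinsic flat sense. One expects this limit to be geodesic, to have Euclidean tangent cones almost everywhere, and to have nonnegative scalar curvature in a generalized sense.
\end{conjecture}

Park, Tian and Wang \cite{PTW} treated rotationally symmetric manifolds, Tian and Wang \cite{TW} treated circles warped over the round sphere, and Allen, Tian and Wang \cite{ATW} studied conformal metrics. In a warped product the length of a fiber may tend to infinity, as shown by Sormani, Tian and Wang \cite{STW}. When the base varies it may also tend to zero, as in the drawstrings of Kazaras and Xu \cite{KX}.

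This paper concerns the class studied by C.~Wang and Z.~Wang \cite{WW}, which allows both phenomena. It consists of the smooth metrics on $M=\Sph^2\times\Sph^1$ of the form
\begin{equation}\label{metric}
g_i=\varphi_i^{-2}h_i+\varphi_i^2d\xi^2,\qquad h_i=dr^2+u_i(r)^2d\theta^2,\qquad r\in[0,a_i].
\end{equation}
The angles $\theta,\xi$ have period $2\pi$, and $\varphi_i=\varphi_i(r,\theta)$ is any positive smooth function on $\Sph^2$. The function $u_i$ is positive on $(0,a_i)$ and vanishes at the endpoints, with $u_i'(0)=1$ and $u_i'(a_i)=-1$. As in \cite{WW}, \emph{condition $\Lambda$} means
\begin{equation}\label{Lambda}
\Scal_{g_i}\ge0,\qquad \Vol_{g_i}(M)\le V_0,\qquad \MinA(M,g_i)\ge A_0>0.
\end{equation}
The compactness theorem of \cite{WW} is divided into five statements. We reprove them under their original numbers. The first is the one on which the others rest.

\begin{theorem}[Diameter of the base]\label{thm-diam}
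There is an absolute constant $C$ such that every metric \eqref{metric} satisfying condition $\Lambda$ has
\[
\frac{A_0}{2\pi^2}\le \Diam_{h_i}(\Sph^2)=a_i\le C\,\frac{V_0^2}{A_0^2}.
\]
\end{theorem}

In \cite[Section 2.2]{WW} an upper bound $C(V_0,A_0)$ is reached by contradiction, through a chain of estimates for the oscillation, the circle averages and the exponential integrals of the mean-zero part of $\ln\varphi_i$. We replace that chain by the pointwise bound
\[
(\varphi/\lambda)^{\pm2}\le C\,\bigl(1+a|u'|/u\bigr),
\]
where $\lambda$ is one value of $\varphi$; see Lemma \ref{lem-key}. Against the area element $u\,dr\,d\theta$, the right side is integrated at sight, because $\int|u'|\,dr=2\max u$.

The metric $(2/a_i)g_i$ is again of the form \eqref{metric}, with base $(2/a_i)^2h_i$ and warping function $(2/a_i)^{1/2}\varphi_i$. By Theorem \ref{thm-diam}, this rescaling changes $V_0$ and $A_0$ by controlled factors, so we may normalize $a_i=2$. We then write
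\begin{gather*}
\rho=\min\{r,2-r\},\qquad \Omega_\epsilon=\{\rho\ge\epsilon\}\subset\Sph^2,\\
M_\epsilon=\Omega_\epsilon\times\Sph^1,\qquad \mathring M=\{\rho>0\}\times\Sph^1,
\end{gather*}
where $0<\epsilon<1$. Function spaces refer to the round metric and the product metric
\[
h_0=dr^2+s(r)^2d\theta^2,\qquad g_0=h_0+d\xi^2,\qquad s(r)=\tfrac2\pi\sin\tfrac{\pi r}2 .
\]
The radius of the round factor affects none of the statements.

\begin{theorem}[Limits of the warping functions]\label{thm-warp}
Let the metrics \eqref{metric} satisfy condition $\Lambda$, with $a_i=2$. There are a subsequence and functions $u_\infty,\varphi_\infty$ with the following properties.
\begin{enumerate}
\item $u_i\to u_\infty$ uniformly and $u_i'\to u_\infty'$ almost everywhere. The function $u_\infty$ is concave and $1$-Lipschitz, vanishes at $0$ and $2$, and has maximum at least $A_0/(4\pi^2)$.
\item On each $\Omega_\epsilon$, $\varphi_i\to\varphi_\infty$ in $C^{0,\alpha}$ for all $\alpha<1/2$, and weakly in $W^{1,2}$. Along a further subsequence,
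\begin{equation}\label{defect}
|\nabla\varphi_i|^2\,dr\,d\theta\rightharpoonup|\nabla\varphi_\infty|^2\,dr\,d\theta+\nu
\end{equation}
for a Radon measure $\nu\ge0$ on $\Omega_\epsilon$.
\item $\varphi_i\to\varphi_\infty$ in $L^p(\Sph^2)$ for $1\le p<\infty$, and $\varphi_\infty\in W^{1,q}(\Sph^2)$ for $1\le q<2$.
\item For each $k\in\mathbb N$ there is $C_k=C(\Lambda,k)$ such that, away from the poles,
\begin{equation}\label{power}
C_k^{-1}\rho^{1/k}\le\varphi_i\le C_k\,\rho^{-1/k}\qquad\text{for all } i\le\infty .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.3(2)]{WW} it is also asserted that $\nu$ is a countable sum of point masses. This is the one clause we do not prove, because it is false: Appendix \ref{app} gives a counterexample. The remaining theorems do not depend on it.
\end{remark}
\setcounter{theorem}{3}
\renewcommand{\theHtheorem}{\thesection.\arabic{theorem}.b}

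It follows that
\[
g_\infty=\varphi_\infty^{-2}(dr^2+u_\infty^2d\theta^2)+\varphi_\infty^2d\xi^2
\]
is a continuous Riemannian metric on $\mathring M$.

\begin{theorem}[Limits of the metric tensors]\label{thm-Lp}
Along this subsequence, $g_i\to g_\infty$ uniformly on each $M_\epsilon$, and in $L^p(M,g_0)$ for $1\le p<\infty$.
\end{theorem}

The next statement needs no normalization. For general $a_i$ we use $2r/a_i$ as the radial coordinate, arrange that $a_i\to a_\infty>0$, and let $g_\infty$ be $a_\infty/2$ times the limit of the normalized metrics.

\begin{theorem}[Gromov--Hausdorff and intrinsic flat limits]\label{thm-geo}
Let the metrics \eqref{metric} satisfy condition $\Lambda$. Along a subsequence the following hold.
\begin{enumerate}
\item $\Diam_{g_i}(M)\le C(\Lambda)$.
\item $\Vol_{g_i}(M)\to\Vol_{g_\infty}(\mathring M)$.
\item The distances $d_{g_i}$ converge uniformly on $M\times M$ to a pseudometric $d_*$. On $\mathring M$ it is a metric inducing the usual topology, it is at most $d_{g_\infty}$, and it coincides locally with $d_{g_\infty}$.
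\item $(M,d_{g_i})$ converges in the Gromov--Hausdorff sense to the completion $Y$ of $(\mathring M,d_*)$.
\item Integration over the oriented manifold $(\mathring M,g_\infty)$ defines an integral current $T$ in $Y$, with $\partial T=0$ and mass $\Vol_{g_\infty}(\mathring M)$. The spaces $(M,d_{g_i},\cur M)$ converge in the intrinsic flat sense to the settled completion $(X,d_*,T)$.
\end{enumerate}
\end{theorem}

In \cite{WW} the distances are compared on compact subsets of $\mathring M$, and (5) relies on the Lakzian--Sormani estimate \cite{LS}. We prove equicontinuity on all of $M$ and place the spaces in one Banach space. Then (4) is immediate, and (5) comes from a straight-line homotopy.

The last statement concerns the Lee--LeFloch pairing $\langle R_g,v\rangle=\int_M\mathcal L_g(v)\,d\mu_0$, recalled in Definition \ref{def-LL}. At the polar circles $g_\infty$ may lack the regularity assumed in \cite{LL}. As in \cite[Section 5.4]{WW}, the integral is therefore taken over $M_\epsilon$, and $\epsilon\to0$. Should it fail to converge, we take the lower limit.

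\begin{theorem}[Scalar curvature of the limit]\label{thm-scal}
The metric $g_\infty$ has nonnegative distributional scalar curvature on $M$. More precisely, with $a_i=2$, every $0\le v\in C^\infty(M)$ satisfies
\begin{equation}\label{scal-bound}
\int_{M_\epsilon}\mathcal L_{g_\infty}(v)\,d\mu_0\ge-C(\Lambda)\,\epsilon^{3/2}\max v\qquad(0<\epsilon<1),
\end{equation}
and hence $\langle R_{g_\infty},v\rangle\ge0$.
\end{theorem}

Theorems \ref{thm-geo} and \ref{thm-scal} give the form in which \cite{WW} confirms Conjecture \ref{conj} for this class.

We use no result of \cite{WW}, but we keep several of its ideas. These are the choice of two minimal surfaces, the comparison of $\int\varphi^{-2}$ with $\int\varphi^{-1}$, the use of the Riccati equation and of a well-chosen parallel, and the treatment of scalar curvature by semicontinuity and a boundary estimate. Section \ref{sec-warp} is a condensed version of estimates in \cite[Section 3]{WW}, which Lemma \ref{lem-key} allows us to start at once. H\"older bounds for distance functions were used for compactness by Allen and Bryden \cite{AB}. The passage from uniform to intrinsic flat convergence, under bi-Lipschitz bounds, is due to Huang, Lee and Sormani \cite[Appendix]{HLS}; see also \cite[Section 5]{SW}.

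\medskip
{\bf Organization of the paper.}
Section \ref{sec-diam} contains the pointwise bound and Theorem \ref{thm-diam}. Theorems \ref{thm-warp} and \ref{thm-Lp} are proved in Section \ref{sec-warp}, Theorem \ref{thm-geo} in Section \ref{sec-geo}, and Theorem \ref{thm-scal} in Section \ref{sec-scal}. The appendix is not needed for these proofs.

\section{The diameter of the base}\label{sec-diam}

In this section we work with one metric satisfying condition $\Lambda$ and omit the index $i$. The letter $C$ denotes absolute constants. Put
\[
f=\ln\varphi,\qquad m=\max u,\qquad \rho=\min\{r,a-r\}.
\]

\subsection{Consequences of the hypotheses}

Let $K=-u''/u$ be the Gauss curvature of $h$. The metric $\hat h=e^{-2f}h$ has curvature $\hat K=\varphi^2(K+\Delta_hf)$, and $\Delta_{\hat h}\varphi/\varphi=\varphi^2(\Delta_hf+|df|_h^2)$. The warped product formula $\Scal_g=2\hat K-2\Delta_{\hat h}\varphi/\varphi$ therefore gives, as in \cite{KX},
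\begin{equation}\label{scal}
\Scal_g=2\varphi^2\Bigl(-\frac{u''}u-|df|_h^2\Bigr),\qquad\text{so that}\qquad |df|_h^2\le-\frac{u''}u .
\end{equation}
In particular $u$ is concave. Its graph lies below its tangent lines and above its chords, and it vanishes at both ends. Hence
\begin{equation}\label{concave}
|u'|\le1,\qquad |u'|\le\frac u\rho,\qquad \frac ma\,\rho\le u\le\rho,\qquad \int_0^a|u'|\,dr=2m .
\end{equation}

The sphere $S=\{\xi=0\}$ is totally geodesic, being a component of the fixed set of the isometry $\xi\mapsto-\xi$. The torus $\{r=\mathrm{const}\}$ has area element $u\,d\theta\,d\xi$ and unit normal $\varphi\partial_r$, hence mean curvature $\varphi u'/u$. It is thus minimal where $u=m$. Condition $\Lambda$ now yields
\begin{equation}\label{three}
4\pi^2m\ge A_0,\qquad
\Area_g(S)=\iint\frac{u}{\varphi^{2}}\,dr\,d\theta\ge A_0,
\end{equation}
and $\Vol_g(M)=2\pi\iint u\varphi^{-1}\,dr\,d\theta\le V_0$.

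\subsection{A pointwise bound and the diameter estimate}

The following lemma uses only the inequality in \eqref{scal}.

\begin{lemma}\label{lem-key}
There is a number $\lambda>0$ such that, for $0<r<a$ and both signs,
\begin{equation}\label{key}
\Bigl(\frac\varphi\lambda\Bigr)^{\pm2}\le C\Bigl(1+\frac{a|u'|}u\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $y=u'/u$. Then \eqref{scal} reads $|df|_h^2+y^2\le-y'$, and so
\[
2|df|_h\sqrt{y^2+a^{-2}}\le|df|_h^2+y^2+a^{-2}\le-y'+a^{-2}.
\]
Dividing by the square root, which is at least $1/a$, we get
\begin{equation}\label{exact}
2|df|_h\le\frac{d}{dr}\Bigl(\frac ra-\arsinh(ay)\Bigr).
\end{equation}

Since $|u'|\le1$, the mean value theorem gives $r_0\in(a/3,2a/3)$ with $-u''(r_0)\le6/a$. On the parallel $r=r_0$ we have $f_\theta^2\le-uu''\le3$ and $a|y|\le3$, by \eqref{scal} and \eqref{concave}. Set $\lambda=\varphi(r_0,0)$. Move first along this parallel, and then integrate \eqref{exact} along a meridian. This gives
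\[
2|f(r,\theta)-\ln\lambda|\le2\pi\sqrt3+1+\arsinh3+\arsinh(a|y(r)|).
\]
Now exponentiate, using $e^{\arsinh t}=t+\sqrt{1+t^2}\le1+2t$ for $t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-diam}]
The poles of $h$ are at distance $a$. Any two points are joined by two meridian paths, one through each pole, whose lengths add up to $2a$. Thus $\Diam_h(\Sph^2)=a$, and $a\ge2m\ge A_0/(2\pi^2)$.

By \eqref{key} and \eqref{concave},
\begin{equation}\label{area}
A_0\le\Area_g(S)\le\frac C{\lambda^2}\int_0^a(u+a|u'|)\,dr\le\frac{3C\,am}{\lambda^2}.
\end{equation}
For $a/3\le r\le2a/3$ the same two estimates give $u\ge m/3$ and $\varphi\le C\lambda$. Therefore
\begin{equation}\label{volume}
V_0\ge\Vol_g(M)\ge\frac{am}{C\lambda}.
\end{equation}
Eliminating $\lambda$, we find $amA_0\le CV_0^2$. Since $m\ge A_0/(4\pi^2)$, the upper bound follows.
\end{proof}

\section{Limits of the warping functions}\label{sec-warp}

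Let $a_i=2$ and $f_i=\ln\varphi_i$. From now on constants may depend on $\Lambda$ and on their subscripts, but never on $i$.

\subsection{Uniform estimates}

We have $A_0/(4\pi^2)\le\max u_i\le1$. So \eqref{area} and \eqref{volume} bound the number $\lambda$ above and below, and \eqref{concave} and \eqref{key} give
\begin{equation}\label{anchor}
C^{-1}\rho\le u_i\le\rho,\qquad C^{-1}h_0\le h_i\le Ch_0,\qquad |f_i(1,\theta)|\le C .
\end{equation}
The function $G_i(r)=(-u_i''/u_i)^{1/2}$ satisfies
\begin{equation}\label{G}
|df_i|_{h_i}\le G_i,\qquad\int_0^2G_i^2u_i\,dr=u_i'(0)-u_i'(2)=2 .
\end{equation}

\begin{lemma}\label{lem-est}
The bounds \eqref{power} hold for $i<\infty$. Moreover, the sequence $\varphi_i$ is bounded in $C^{0,1/2}(\Omega_\epsilon)$, in $W^{1,2}(\Omega_\epsilon)$, and in $W^{1,q}(\Sph^2)$ for each $q<2$.
\end{lemma}

\begin{proof}
Integrate along a meridian from $r=1$ and apply the Cauchy--Schwarz inequality:
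\[
|f_i(r,\theta)|\le C+\Bigl|2\int_1^r\frac{dt}{u_i(t)}\Bigr|^{1/2}
\le C+C\sqrt{\ln(1/\rho)}\le C_k+\frac1k\ln\frac1\rho .
\]
This is \eqref{power}. In particular $\varphi_i$ is bounded in $L^\infty(\Omega_\epsilon)$ and in $L^p(\Sph^2)$ for every finite $p$. By \eqref{anchor} and \eqref{G}, $df_i$ is bounded in $L^2(\Sph^2)$. H\"older's inequality applied to $d\varphi_i=\varphi_i\,df_i$ gives both Sobolev bounds.

Next let $x,x'\in\Omega_\epsilon$ have coordinates differing by at most $\delta\le2-2\epsilon$. Choose an interval $I\subset[\epsilon,2-\epsilon]$ of length $\delta$ containing both radii. Join $x$ to $x'$ by two meridian arcs and an arc of the parallel on which $G_i|_I$ is smallest. Since $u_i\le1$,
\[
|f_i(x)-f_i(x')|\le2\int_IG_i\,dr+\delta\min_IG_i\le3\int_IG_i\,dr\le C_\epsilon\sqrt\delta .
\]
As $f_i$ is uniformly bounded on $\Omega_\epsilon$, the H\"older bound for $\varphi_i$ follows.
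\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorems \ref{thm-warp} and \ref{thm-Lp}]
By \eqref{concave}, Lemma \ref{lem-est} and the Arzel\`a--Ascoli theorem, a diagonal subsequence has $u_i\to u_\infty$ uniformly on $[0,2]$ and $\varphi_i\to\varphi_\infty$ uniformly on each $\Omega_\epsilon$. The properties of $u_i$ and the bounds \eqref{power} pass to the limit. By concavity, $u_i'\to u_\infty'$ wherever $u_\infty$ is differentiable. This proves (1), (4), and the uniform convergence of $g_i$ on $M_\epsilon$.

The bounds of Lemma \ref{lem-est} upgrade uniform convergence on $\Omega_\epsilon$ to convergence in $C^{0,\alpha}$ and weak convergence in $W^{1,2}$. The measures on the left of \eqref{defect} have bounded mass, so they subconverge. Their limit dominates $|\nabla\varphi_\infty|^2dr\,d\theta$ by weak lower semicontinuity. This proves (2).

Finally, \eqref{power} and \eqref{anchor} imply
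\begin{equation}\label{dominate}
g_i\le C_k\,\rho^{-2/k}g_0\qquad(i\le\infty).
\end{equation}
For $k>p$ the function $\rho^{-2/k}$ lies in $L^p$. Dominated convergence gives $\varphi_i\to\varphi_\infty$ and $g_i\to g_\infty$ in $L^p$. Weak compactness gives $\varphi_\infty\in W^{1,q}(\Sph^2)$ for $1<q<2$, and hence for $q=1$.
\end{proof}

\section{Gromov--Hausdorff and intrinsic flat limits}\label{sec-geo}

The proof of Theorem \ref{thm-geo} uses only two facts: $g_i\to g_\infty$ uniformly on each $M_\epsilon$, and
\begin{equation}\label{half}
g_i\le C\rho^{-1/2}g_0\qquad(i\le\infty),
\end{equation}
which is \eqref{dominate} with $k=4$. Both survive multiplication by the convergent factors $a_i/2$, so the argument covers unnormalized sequences too.

\subsection{Volumes and distances}

\begin{proof}[Proof of Theorem \ref{thm-geo}(1)--(3)]
Since $s\le\rho$, \eqref{half} gives
\begin{equation}\label{caps}
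\Vol_{g_i}(\mathring M\setminus M_\epsilon)\le C\epsilon,\qquad \Area_{g_i}(\partial M_\epsilon)\le C\epsilon^{1/2}\qquad(i\le\infty).
\end{equation}
Together with uniform convergence on $M_\epsilon$, this proves (2).

Let $x,x'\in M$ have coordinates $(r,\theta,\xi)$ differing by at most $\delta<1$. Move each point radially to the nearest point of $M_\delta$. By \eqref{half}, each move has length at most $C\int_0^\delta t^{-1/4}dt\le C\delta^{3/4}$. The new coordinates still differ by at most $\delta$, so the coordinate segment between the new points has length at most $C\delta^{-1/4}\delta$. Thus
\[
d_{g_i}(x,x')\le C\delta^{3/4}.
\]
A bounded number of such steps joins any two points, which proves (1). Viewed as functions on $([0,2]\times\Sph^1\times\Sph^1)^2$, the $d_{g_i}$ are bounded and equicontinuous. A subsequence therefore converges uniformly on $M\times M$ to a continuous pseudometric $d_*$.

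For $x\in\operatorname{int}M_\epsilon$ and $x'\in\mathring M$ we claim that
\begin{equation}\label{local}
\min\{d_{g_\infty}(x,x'),\,d_{g_\infty}(x,\partial M_\epsilon)\}\le d_*(x,x')\le d_{g_\infty}(x,x').
\end{equation}
The upper bound holds because the length of each fixed curve in $\mathring M$ converges. For the lower bound, a curve from $x$ to $x'$ in $M$ either stays in $M_\epsilon$ or has an initial arc in $M_\epsilon$ ending on $\partial M_\epsilon$, and $g_i\ge(1-o(1))g_\infty$ on $M_\epsilon$.

By \eqref{local}, $d_*$ is a metric on $\mathring M$ with the usual topology. It equals $d_{g_\infty}$ on the $g_\infty$-ball of radius $\frac13d_{g_\infty}(p,\partial M_\epsilon)$ about any $p\in\operatorname{int}M_\epsilon$. This proves (3).
\end{proof}

\subsection{Convergence in a common Banach space}

We use the basic properties of the currents of Ambrosio and Kirchheim \cite{AK}. Push-forward by an $L$-Lipschitz map preserves integral currents, commutes with $\partial$, and multiplies the mass $\mathbf M$ of a $k$-current by at most $L^k$. Integer rectifiable currents are closed under convergence in mass. The mass of an oriented Riemannian manifold is its volume.

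We also recall two definitions from \cite{SW}. The settled completion consists of the points of the completion at which the mass measure has positive lower density. The intrinsic flat distance $d_{\mathcal F}$ is the infimum of $\mathbf M(P)+\mathbf M(Q)$ over all isometric embeddings into a common complete metric space, and all integral currents $P,Q$ such that $P+\partial Q$ is the difference of the two embedded currents.

\begin{proof}[Proof of Theorem \ref{thm-geo}(4)--(5)]
Let $Z=C(M)$ with the supremum norm, and define the Kuratowski maps $M\to Z$ by
\[
E_i(x)=d_{g_i}(x,\cdot),\qquad E_\infty(x)=d_*(x,\cdot).
\]
They preserve $d_{g_i}$ and $d_*$ respectively, and $\delta_i:=\sup_x\|E_i(x)-E_\infty(x)\|\to0$. The compact set $E_\infty(M)$ contains $E_\infty(\mathring M)$ as a dense subset, so it is the completion $Y$. Its Hausdorff distance from $E_i(M)$ is at most $\delta_i$. This proves (4).

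For $i\le\infty$ let $T_i^\epsilon=(E_i)_\#\cur{M_\epsilon}$. On $\mathring M$ the map $E_i$ is an injective local isometry for $g_i$, so masses are $g_i$-volumes. By \eqref{caps}, as $\epsilon\to0$ the currents $T_i^\epsilon$ converge in mass to an integer rectifiable current $T_i$ with
\[
\mathbf M(T_i-T_i^\epsilon)\le C\epsilon,\qquad \partial T_i=0,\qquad \mathbf M(T_i)=\Vol_{g_i}(\mathring M).
\]
For finite $i$ this is $(E_i)_\#\cur M$, and $T_\infty$ is the current $T$ of the theorem.

If $\delta_i=0$, then $T_i=T$. Otherwise consider
\[
H_i:[0,\delta_i]\times M_\epsilon\to Z,\qquad H_i(t,x)=\Bigl(1-\frac t{\delta_i}\Bigr)E_\infty(x)+\frac t{\delta_i}E_i(x).
\]
This map is $1$-Lipschitz in $t$. By \eqref{half}, it is $C_\epsilon$-Lipschitz in $x$ for the length metric of $(M_\epsilon,g_0)$. In the identity
\[
T_i^\epsilon-T_\infty^\epsilon=\partial\,(H_i)_\#\cur{[0,\delta_i]\times M_\epsilon}+(H_i)_\#\cur{[0,\delta_i]\times\partial M_\epsilon},
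\]
both push-forwards therefore have mass at most $C_\epsilon\delta_i$. Hence
\[
d_{\mathcal F}\bigl((M,d_{g_i},\cur M),(X,d_*,T)\bigr)\le C\epsilon+C_\epsilon\delta_i .
\]
Let $i\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Distributional scalar curvature of the limit}\label{sec-scal}

We return to the normalization $a_i=2$. The computation stays short because the divergence term is never fully expanded.

\subsection{The Lee--LeFloch integrand}

\begin{definition}[\cite{LL}]\label{def-LL}
Let $g$ be a metric of class $L^\infty_{loc}\cap W^{1,2}_{loc}$ with locally bounded inverse. Let $\Gamma$ be the Christoffel symbols of $g$ minus those of $g_0$. Let $d\mu_0$ and barred quantities refer to $g_0$. Set
\begin{align*}
V^k&=g^{ij}\Gamma^k_{ij}-g^{ik}\Gamma^j_{ji},\\
F&=g^{ij}\overline{\operatorname{Ric}}_{ij}-\bar\nabla_kg^{ij}\,\Gamma^k_{ij}+\bar\nabla_kg^{ik}\,\Gamma^j_{ji}
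+g^{ij}\bigl(\Gamma^k_{kl}\Gamma^l_{ij}-\Gamma^k_{jl}\Gamma^l_{ik}\bigr).
\end{align*}
The pairing $\langle R_g,v\rangle$ is the integral against $d\mu_0$ of
\[
\mathcal L_g(v)=-V^k\partial_k\Bigl(v\frac{d\mu_g}{d\mu_0}\Bigr)+Fv\frac{d\mu_g}{d\mu_0}.
\]
\end{definition}

We need only two properties of $F$. It involves no second derivatives of $g$, and $\Scal_g=\overline{\operatorname{div}}\,V+F$ when $g$ is smooth \cite{LL}.

\begin{lemma}\label{lem-LL}
Let $g$ be one of the metrics $g_i$, $i\le\infty$, and put
\[
\psi=\varphi v,\qquad B=s'\Bigl(\frac su+\frac us\Bigr),\qquad b=B-2u'.
\]
Then almost everywhere on $\mathring M$,
\begin{equation}\label{LL1}
\mathcal L_g(v)\,d\mu_0=-\bigl(b\,\partial_r\psi+B'\psi+2u|df|_h^2\,\psi\bigr)\,dr\,d\theta\,d\xi .
\end{equation}
If $g$ is smooth, then also
\begin{equation}\label{LL2}
\mathcal L_g(v)\,d\mu_0=\Scal_gv\,d\mu_g-\partial_r(b\psi)\,dr\,d\theta\,d\xi .
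\end{equation}
\end{lemma}

\begin{proof}
First let $u(r)$ and $\varphi(r,\theta)$ be arbitrary positive smooth functions. The Christoffel symbols of a diagonal metric $\sum e_j^2dx_j^2$ contribute $-2e_k^{-2}\partial_k\ln\prod_{j\ne k}e_j$ to $V^k$. Here $(e_j)=(1/\varphi,u/\varphi,\varphi)$, so their contribution to $V$ is $-2\varphi^2(u'/u)\partial_r$. The nonzero background symbols are $\bar\Gamma^r_{\theta\theta}=-ss'$ and $\bar\Gamma^\theta_{r\theta}=\bar\Gamma^\theta_{\theta r}=s'/s$. They contribute $\varphi^2(ss'/u^2+s'/s)\partial_r$. Thus
\[
V=\frac{\varphi^2b}u\,\partial_r,\qquad d\mu_g=\frac u\varphi\,dr\,d\theta\,d\xi,\qquad d\mu_0=s\,dr\,d\theta\,d\xi .
\]
Substituting $F=\Scal_g-\overline{\operatorname{div}}\,V$ gives
\[
\mathcal L_g(v)\,d\mu_0=\Scal_gv\,d\mu_g-\overline{\operatorname{div}}\Bigl(v\frac{d\mu_g}{d\mu_0}V\Bigr)d\mu_0,
\]
which is \eqref{LL2}. When the formula \eqref{scal} for $\Scal_g$ is inserted, the terms containing $u''$ cancel, leaving \eqref{LL1}.

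At a given point, both sides of \eqref{LL1} depend only on the values and first derivatives of $u,\varphi,v$, and these can be prescribed freely. So \eqref{LL1} is an algebraic identity in these quantities. By the chain rule for Sobolev functions, it holds almost everywhere for $g_\infty$ too.
\end{proof}

\subsection{Nonnegativity}

\begin{proof}[Proof of Theorem \ref{thm-scal}]
Fix $v\ge0$ and $\epsilon$, and let $I_i=\int_{M_\epsilon}\mathcal L_{g_i}(v)\,d\mu_0$. We have $s/u_i+u_i/s\ge2$, $|u_i'|\le1$, and $s'(\epsilon)=-s'(2-\epsilon)=\cos(\pi\epsilon/2)>0$. Hence both $b_i(\epsilon)$ and $-b_i(2-\epsilon)$ are at least
\[
2\cos(\pi\epsilon/2)-2\ge-\pi^2\epsilon^2/4 .
\]
On $\partial M_\epsilon$, \eqref{power} gives $0\le\psi_i\le C\epsilon^{-1/2}\max v$. Integrating \eqref{LL2} and using $\Scal_{g_i}\ge0$, we obtain for finite $i$
\[
I_i\ge\iint\bigl(b_i\psi_i|_{r=\epsilon}-b_i\psi_i|_{r=2-\epsilon}\bigr)\,d\theta\,d\xi\ge-C\epsilon^{3/2}\max v .
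\]

Now let $i\to\infty$ in \eqref{LL1}. By Theorem \ref{thm-warp}, on $M_\epsilon$ the functions $b_i$ and $B_i'$ converge boundedly almost everywhere, hence in $L^2$. Also $\psi_i\rightharpoonup\psi_\infty$ in $W^{1,2}(M_\epsilon)$. So the integrals of the first two terms converge. The third term contributes $-2\|W_i\|^2_{L^2(M_\epsilon,\,dr\,d\theta\,d\xi)}$, where
\[
W_i=\sqrt{v/\varphi_i}\;\bigl(u_i^{1/2}\partial_r\varphi_i,\ u_i^{-1/2}\partial_\theta\varphi_i\bigr).
\]
The coefficients converge uniformly, so $W_i\rightharpoonup W_\infty$ in $L^2$, and $\|W_\infty\|\le\liminf\|W_i\|$. Therefore $I_\infty\ge\limsup I_i$, which proves \eqref{scal-bound}.
\end{proof}

\appendix

\section{An example with a diffuse defect measure}\label{app}

Condition $\Lambda$ allows the gradients of the $\varphi_i$ to oscillate. We show that the measure $\nu$ in \eqref{defect} can then be nonzero and absolutely continuous.

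\begin{example}
Fix a nonzero $\chi\in C_c^\infty((\frac12,\frac32))$ with $0\le\chi\le1$, and take
\[
h_i=h_0,\qquad \varphi_i=e^{f_i},\qquad f_i=i^{-1}\chi(r)\sin(ir).
\]
Then $\varphi_i\to1$ uniformly and $f_i'=\chi\cos(ir)+O(1/i)$. Hence $\nu=\frac12\chi^2\,dr\,d\theta$ on $\Omega_{1/2}$, along every subsequence.
\end{example}

\begin{lemma}
For large $i$ these metrics satisfy condition $\Lambda$ with fixed $V_0$ and $A_0$.
\end{lemma}

\begin{proof}
The curvature of $h_0$ is $\pi^2/4>1$, so $\Scal_{g_i}>0$ for large $i$ by \eqref{scal}. The metrics $g_i$ converge uniformly to $g_0$, so their volumes are bounded.

They are also bounded in $C^1$, which suffices for the usual monotonicity argument. Let $\Sigma$ be a closed minimal surface for $g_i$. About a point of $\Sigma$ choose coordinates $x$, on a ball of radius independent of $i$, in which $g_i$ is Euclidean up to $O(|x|)$ and its Christoffel symbols are $O(1)$. Fix a smooth nonincreasing $\eta$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and put $A(t)=\int_\Sigma\eta(|x|/t)$. The first variation of area along $\eta(|x|/t)\,x^j\partial_j$ vanishes, which gives
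\[
(2-Ct)A(t)\le(1+Ct)\,tA'(t)
\]
for $0<t\le t_0$, with $C$ and $t_0$ independent of $i$ and $\Sigma$. Thus $e^{3Ct}t^{-2}A(t)$ is nondecreasing. Its limit at $t=0$ is at least $\int_{\mathbb R^2}\eta(|x|)\,dx>0$. So $\Area_{g_i}(\Sigma)\ge A(t_0)$ has a uniform positive lower bound.
\end{proof}

\end{document}
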